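\documentclass[letterpaper,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\bd}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\ov}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tP}{\tilde{\mathcal{P}}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\conv}{convhull}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\title{Geometry of Injection Regions\\ of Meshed Power Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Zhang and Tse showed that, under suitable operating constraints, the
injection region of a tree network has the same Pareto-front as its convex
hull. We determine exactly which lossy networks, of any topology, have this
property. Under voltage, line loss and line flow limits and upper bounds on
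real power, it holds for all values of the limits if and only if the
impedance angles $\arctan(X/R)$ of the lines add up to at most $\pi$ around
every cycle. More generally, for an arbitrary placement of flow limits and of
upper and lower bounds on real and reactive power, we give one condition on
lines and one on cycles that together are necessary and sufficient for the
property to hold for all line lengths and all values of the limits. The same
conditions characterize exactness of the semidefinite relaxation of optimal
power flow.
\end{abstract}

\section{Introduction}
The optimal power flow (OPF) problem asks for the cheapest operating point of
a network that respects its voltage, line and bus limits. Power is quadratic
in the voltages, so the problem is not convex, and even feasibility on a tree
is NP-hard \cite{LGV}. It is therefore important to know which networks and
constraints allow a convex relaxation to be solved instead.

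Zhang and Tse \cite{ZT} phrased this question geometrically. The
\emph{injection region} is the set of feasible vectors of real power
injections, and a strictly increasing cost is minimized on its Pareto-front.
Their main theorem states that on a tree this front is unchanged by taking
the convex hull, provided that there are no reactive lower bounds and no two
adjacent buses have real lower bounds. They named an analogue for networks
with cycles as the desirable next step, and obtained partial results for
lossless cycles with voltage constraints only.

Trees have since been studied in depth. Bose, Gayme, Chandy and Low
\cite{BGCL} and Sojoudi and Lavaei \cite{SL} showed that the semidefinite
relaxation is exact if, on each line, certain complex coefficients lie in a
half-plane. Other conditions restrict the values of the angle limits
\cite{LTZ} or voltage limits \cite{GLTL}. See \cite{Low} for a survey.

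Much less is known when there are cycles. Exactness has been proved for
resistive networks and their sufficiently small perturbations \cite{LL}, for
networks equipped with phase shifters \cite{FL}, and for certain graphs with
real or purely imaginary coefficients \cite{SL}. Exact pieces can also be
glued at single nodes \cite{KKA}. The closest result for lossy AC networks is
that of Madani, Sojoudi and Lavaei \cite{MSL}. It requires that every cycle be
a triangle, that there be no lower bounds on power, and that line capacities
be limits on $|V_i-V_k|$ rather than on flows.

We give a necessary and sufficient condition that applies to every graph. In
the simplest case (Theorem~\ref{thm:basic}) it reads
\begin{equation}\label{eq:sum}
\sum_{e\in C}\arctan\frac{X_e}{R_e}\le\pi\qquad\text{for every cycle }C,
\end{equation}
where $R_e$ and $X_e$ are the resistance and reactance of line $e$. Trees
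satisfy \eqref{eq:sum} because they have no cycles, and resistive networks
because every term is zero. The main result, Theorem~\ref{thm:main}, covers
every placement of the bus power bounds and flow limits considered in
\cite{ZT}. It contains the half-plane condition for these constraints on
trees and the lossy result of \cite{MSL}. It also shows that the theorem of
\cite{ZT} needs an additional hypothesis on lines with $R>X$.

Section~\ref{sec:model} sets up the model. Section~\ref{sec:basic} treats
condition \eqref{eq:sum} and proves the rounding lemma on which everything
rests. Section~\ref{sec:general} contains the main theorem and its special
cases, and Section~\ref{sec:conc} concludes. The necessity proofs are in the
Appendix.

\section{Model and Notations}\label{sec:model}
The network is a connected simple graph on $n\ge2$ buses, and $i\sim k$ means
that a line joins $i$ and $k$. As in \cite{ZT}, lines are lossy and
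inductive, so their admittances are
\[
y_{ik}=|y_{ik}|e^{-j\phi_{ik}},\qquad 0<\phi_{ik}<\pi/2,
\]
with $\tan\phi_{ik}=X_{ik}/R_{ik}$. We call $\phi_{ik}$ the \emph{impedance
angle}. Changing the length of a line changes $|y_{ik}|$ but not $\phi_{ik}$.
Bus $i$ may have a shunt admittance $y_{ii}$. When a line $e=(i,k)$ is given a
direction, $i$ is its \emph{tail} and $k$ its \emph{head}. Cycles are simple,
have at least three lines, and are taken in both directions. Inequalities
between vectors are componentwise.

Let $\bd v=(V_1,\dots,V_n)\in\C^n$ be the voltages and $\bd W=\bd v\bd v^H$.
The line flows, line losses and bus injections are
\begin{align*}
P_{ik}+jQ_{ik}&=|y_{ik}|e^{j\phi_{ik}}(W_{ii}-W_{ik}),\\
L_{ik}&=P_{ik}+P_{ki},\\
P_i+jQ_i&=\ov{y_{ii}}\,W_{ii}+\sum_{k\sim i}(P_{ik}+jQ_{ik}).
\end{align*}
These formulas are linear in $\bd W$, and we use them for every Hermitian
$\bd W$. Write $\bd p=(P_1,\dots,P_n)$.

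\subsection{OPF Problem}
The problem is to minimize a nondecreasing function of $\bd p$ subject to
\begin{subequations}\label{eq:opf}
\begin{align}
&\ul V_i^2\le W_{ii}\le\ov V_i^2,\quad P_i\le\ov P_i&&\text{for all }i,\\
&L_{ik}\le l_{ik}&&\text{for all }i\sim k,\\
&P_{ik}\le\ov P_{ik}&&\text{for }(i,k)\in\mc F,\\
&P_i\ge\ul P_i&&\text{for }i\in\mc A,\\
&Q_i\le\ov Q_i&&\text{for }i\in\mc B,\\
&Q_i\ge\ul Q_i&&\text{for }i\in\mc D.
\end{align}
\end{subequations}
Here $\mc F$ is a set of directed lines and $\mc A,\mc B,\mc D$ are sets of
buses. We call $(\mc F,\mc A,\mc B,\mc D)$ the \emph{pattern} of the
constraints, and the bounds in \eqref{eq:opf} the \emph{limits}. Any limit
may be left vacuous.

The injection region $\mc P$ is the set of vectors $\bd p$ obtained from
matrices $\bd W=\bd v\bd v^H$ satisfying \eqref{eq:opf}. The semidefinite
relaxation allows every $\bd W\succeq0$ satisfying \eqref{eq:opf}, and gives
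a region $\tP\supseteq\conv(\mc P)$. The \emph{Pareto-front} $\mc O(\mc S)$
of a set $\mc S\subseteq\R^n$ consists of the points $\bd p\in\mc S$ for
which no other point of $\mc S$ is $\le\bd p$. We ask when
\begin{equation}\label{eq:fronts}
\mc O(\mc P)=\mc O(\conv(\mc P))=\mc O(\tP).
\end{equation}

\subsection{Angles of the Constraints}
Write the constraints in \eqref{eq:opf}, other than those on voltage, as
$F_l(\bd W)\le t_l$ for $l=1,\dots,N$. Each $F_l$ is a function of the
diagonal of $\bd W$, minus one term
\[
w\Real(e^{-j\gamma}W_{ik}),\qquad w>0,
\]
for each line $(i,k)$ that it involves. We call $\gamma$ the \emph{angle} of
the constraint on that directed line. The angles follow directly from the
formulas above and are listed in Table~\ref{tab:angles}. They change sign
when the line is reversed. Let $\Gamma_{ik}\subset(-\pi,\pi)$ be the set of
angles on $(i,k)$ of the constraints present in the pattern. It always
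contains $0$ and $\pm\phi_{ik}$.

\begin{table}[ht]
\centering
\caption{Angles on a directed line $(i,k)$ with impedance angle $\phi$.}
\label{tab:angles}
\begin{tabular}{cc|cc|cc}
\multicolumn{2}{c|}{Owned by the line}&
\multicolumn{2}{c|}{Owned by the tail}&
\multicolumn{2}{c}{Owned by the head}\\ \hline
$L_{ik}$&$0$&$P_i$&$-\phi$&$P_k$&$\phi$\\
$P_{ik}$&$-\phi$&$-P_i$&$\pi-\phi$&$-P_k$&$\phi-\pi$\\
$P_{ki}$&$\phi$&$Q_i$&$\pi/2-\phi$&$Q_k$&$\phi-\pi/2$\\
&&$-Q_i$&$-\pi/2-\phi$&$-Q_k$&$\phi+\pi/2$
\end{tabular}
\end{table}

We say that $\bd v$ \emph{dominates} $\bd W$ if $|V_i|^2=W_{ii}$ for all $i$
and $F_l(\bd v\bd v^H)\le F_l(\bd W)$ for all $l$.

If every $\bd W\succeq0$ is dominated by some $\bd v$, then \eqref{eq:fronts}
holds for all values of the limits. Indeed, the $P_i$ are among the $F_l$, so
each point of $\tP$ is $\ge$ some point of $\mc P$. Let
$\mc P\subseteq\mc S\subseteq\tP$. A Pareto-optimal point of $\mc S$ must
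equal the point of $\mc P$ below it, so it lies in $\mc O(\mc P)$. Conversely,
if $\bd p\in\mc O(\mc P)$ and $\bd p'\le\bd p$ with $\bd p'\in\mc S$, then the
point of $\mc P$ below $\bd p'$ equals $\bd p$, so $\bd p'=\bd p$. This
argument needs no constraint qualification and excludes no degenerate
Pareto-optimal points. It also shows that the OPF problem and its relaxation
have the same optimal value.

\section{Networks with Only Real Power Upper Bounds}\label{sec:basic}
We begin with the case in which the buses have voltage limits and upper
bounds on real power, and the lines have loss and flow limits.

\begin{thm}\label{thm:basic}
Fix a network and its admittances. Let $\mc F$ contain all directed lines and
let $\mc A=\mc B=\mc D=\emptyset$. If $\sum_{e\in C}\phi_e\le\pi$ for every
cycle $C$, then \eqref{eq:fronts} holds for all values of the limits.
Otherwise there are limits for which $\mc O(\mc P)$ differs from both
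$\mc O(\conv(\mc P))$ and $\mc O(\tP)$.
\end{thm}

For example, if $X/R\le0.3$ on every line, then any network whose cycles have
at most ten lines satisfies the condition, however these cycles overlap.

On a tree, a dominating voltage vector can be built one line at a time
\cite{SL,Low}. With cycles, the phases chosen on different lines must be
consistent. The next lemma reduces this to a shortest path problem.

\begin{lem}\label{lem:round}
Assign a real number $u_{ik}$ to each directed line. Suppose that
$u_{ik}+u_{ki}\le\pi$ on every line and $\sum_{e\in C}u_e\le\pi$ on every
cycle. Then for every $\bd W\succeq0$ there is $\bd v$ with $|V_i|^2=W_{ii}$
and
\begin{equation}\label{eq:round}
\Real(e^{-j\psi}V_i\ov{V_k})\ge\Real(e^{-j\psi}W_{ik})
\end{equation}
for all $i\sim k$ and all $\psi$ with $-u_{ki}\le\psi\le u_{ik}$.

Suppose in addition that $u_{ki}=-u_{ik}$ on every line, that all cycle sums
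are less than $\pi$, and that $\bd W$ has positive diagonal and rank greater
than one. Then $\bd v$ can be chosen so that \eqref{eq:round} is strict on
some line.
\end{lem}

\begin{IEEEproof}
Write $W_{ik}=\sqrt{W_{ii}W_{kk}}\;\bd x_k^H\bd x_i$ with unit vectors
$\bd x_i\in\C^n$. Let $d(\bd x,\bd x')=\arccos\Real(\bd x^H\bd x')$ be the
geodesic distance on the unit sphere. Multiplication by $e^{j\psi}$ is an
isometry, and $d(\bd x,e^{j\psi}\bd x)=|\psi|$ for $|\psi|\le\pi$. Put
\[
d_{ik}(\psi)=d(\bd x_i,e^{j\psi}\bd x_k)=d_{ki}(-\psi).
\]
The right side of \eqref{eq:round} is
$\sqrt{W_{ii}W_{kk}}\cos d_{ik}(\psi)$. Since $d_{ik}$ is $1$-Lipschitz,
$\psi-d_{ik}(\psi)$ is nondecreasing in $\psi$.

Give the directed line $(i,k)$ the length
\[
\ell_{ik}=d_{ik}(u_{ik})-u_{ik},
\]
which may be negative. Let $i_1,\dots,i_m,i_{m+1}=i_1$ be a cycle, or a line
traversed back and forth. Let $U_r$ be the sum of $u$ over its first $r$
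steps, and consider the points $e^{jU_{r-1}}\bd x_{i_r}$ for
$r=1,\dots,m+1$. The distances between consecutive points are the numbers
$d_e(u_e)$ along the walk. The triangle inequality and $U_m\le\pi$ give
\begin{equation}\label{eq:tri}
\sum_e d_e(u_e)\ge d(\bd x_{i_1},e^{jU_m}\bd x_{i_1})\ge U_m.
\end{equation}
Hence no closed walk has negative length.

Let $\theta_i$ be the length of a shortest path from bus $1$ to bus $i$. Then
$\theta_k\le\theta_i+\ell_{ik}$, so for $\psi\le u_{ik}$,
\[
\theta_i-\theta_k\ge u_{ik}-d_{ik}(u_{ik})\ge\psi-d_{ik}(\psi).
\]
Exchanging $i$ and $k$ gives $\theta_i-\theta_k\le\psi+d_{ik}(\psi)$ for
$\psi\ge-u_{ki}$. Thus
\begin{equation}\label{eq:close}
|\theta_i-\theta_k-\psi|\le d_{ik}(\psi)\le\pi,
\end{equation}
and $V_i=\sqrt{W_{ii}}\,e^{j\theta_i}$ satisfies \eqref{eq:round}.

Under the additional hypotheses, connectedness gives a line $(i,k)$ for which
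$\bd x_i$ is not a complex multiple of $\bd x_k$. Every walk as above that
uses this line has positive length. If $U_m\le0$, this holds because
$d_{ik}>0$. If $0<U_m<\pi$, equality in \eqref{eq:tri} would put all the
points on the unique shortest arc from $\bd x_{i_1}$ to
$e^{jU_m}\bd x_{i_1}$, and that arc consists of multiples of $\bd x_{i_1}$.
We may therefore decrease $\ell_{ik}$ and $\ell_{ki}$ slightly without
creating a negative closed walk. The first inequality in \eqref{eq:close}
then becomes strict on this line, and so does \eqref{eq:round}.
\end{IEEEproof}

In the setting of Theorem~\ref{thm:basic} we have
$\Gamma_{ik}=\{0,\pm\phi_{ik}\}$. Lemma~\ref{lem:round} with
$u_{ik}=\phi_{ik}$ gives a vector dominating $\bd W$, which proves the first
half of the theorem. One shortest path computation thus turns any optimal
solution of the relaxation into an optimal voltage vector. This half remains
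valid if some $\phi_{ik}$ equal $0$ or $\pi/2$. The second half is proved in
the Appendix.

\section{General Networks}\label{sec:general}
\subsection{Pareto-Front of Injection Region}
Two buses already show what can go wrong on a single line. Let
$|V_1|=|V_2|=|y_{12}|=1$ and $\phi_{12}=30^\circ$, and let $\theta$ be the
phase of $V_1\ov{V_2}$. Then
\begin{align*}
P_1&=\cos30^\circ-\cos(\theta+30^\circ),\\
P_2&=\cos30^\circ-\cos(\theta-30^\circ),\\
Q_2&=\sin30^\circ+\sin(\theta-30^\circ).
\end{align*}
The two limits $P_1\ge\cos30^\circ+\cos50^\circ$ and
$Q_2\le\sin30^\circ+\sin50^\circ$ leave exactly the arc
$160^\circ\le\theta\le200^\circ$. Along it $P_1$ decreases and $P_2$
increases, so all its points are Pareto-optimal in $\mc P$. However, the
midpoint of its two ends is smaller in both coordinates than the point
$\theta=180^\circ$. Hence $\mc O(\mc P)\ne\mc O(\conv(\mc P))$.

Here the two limits have angles $150^\circ$ and $-60^\circ$, which are more
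than $\pi$ apart. The first of our two conditions excludes this.

\medskip\noindent\textbf{(C1)} On every line,
$\max\Gamma_{ik}-\min\Gamma_{ik}\le\pi$.\medskip

This is the half-plane condition of \cite{BGCL,SL}. By
Table~\ref{tab:angles}, it is equivalent to the following three statements.
\begin{enumerate}
\item No bus lies in $\mc A\cap\mc D$, and no line has both ends in $\mc A$
or both ends in $\mc D$.
\item A line joining a bus of $\mc A$ to a bus of $\mc B$ has
$\phi\ge\pi/4$.
\item A line with an end in $\mc D$ has $\phi\le\pi/4$.
\end{enumerate}

The second condition concerns cycles. A \emph{selection} on a directed cycle
picks, for each of its lines, one constraint of the pattern that involves
that line, subject to two rules. No bus may own the picks of both of its
lines, and at least one pick must be owned by a line. The \emph{total} of the
selection is the sum of the angles of the picks on their lines.

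\medskip\noindent\textbf{(C2)} Every selection on every cycle has total at
most $\pi$.

\begin{thm}\label{thm:main}
Fix the graph, the impedance angles and the pattern. The following are
equivalent.
\begin{enumerate}
\item[(a)] Conditions (C1) and (C2) hold.
\item[(b)] $\mc O(\mc P)=\mc O(\conv(\mc P))$ for all magnitudes $|y_{ik}|$,
all shunts and all limits.
\item[(c)] $\mc O(\mc P)=\mc O(\tP)$ for all magnitudes $|y_{ik}|$, all
shunts and all limits.
\end{enumerate}
If (a) holds, every $\bd W\succeq0$ is dominated by a voltage vector. If (a)
fails, then (b) and (c) already fail for an instance with no shunts and all
voltage magnitudes fixed at $1$.
\end{thm}

We prove here that (a) implies domination, and hence (b) and (c). The
converse is in the Appendix. Taking $u_{ik}=\max\Gamma_{ik}$ in
Lemma~\ref{lem:round} would not give the sharp condition, because it ignores
that the two lines at a bus share that bus's constraints. We pass instead to
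weighted sums of the constraints. For weights
$\lambda_1,\dots,\lambda_N>0$, write
\[
\sum_l\lambda_lF_l(\bd W)=(\text{diagonal terms})
-\sum_{\text{lines}}\Real(\ov{a_{ik}}\,W_{ik}),
\]
where $a_{ki}=\ov{a_{ik}}$. The next lemma holds for any linear functions
$F_l$ of the diagonal and line entries of $\bd W$.

\begin{lem}\label{lem:phase}
Suppose that, for every choice of positive weights, the $a_{ik}$ are nonzero
and have arguments $\psi_{ik}=-\psi_{ki}$ whose sum around every cycle is
less than $\pi$. Then every $\bd W\succeq0$ is dominated by a voltage vector.
\end{lem}

\begin{IEEEproof}
We may assume that $\bd W$ has positive diagonal, by passing to
$\bd W+\epsilon\bd I$ and taking a limit. Let $\mc E$ be the compact convex
set of positive semidefinite matrices with the same diagonal as $\bd W$. For
$\tau>0$, let $\bd W_\tau$ minimize the convex function
\begin{equation}\label{eq:soft}
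\sum_l\exp\frac{F_l(\bd Z)-F_l(\bd W)}{\tau}
\end{equation}
over $\bd Z\in\mc E$. Then $\bd W_\tau$ also minimizes the linearization of
\eqref{eq:soft} at $\bd W_\tau$, which up to a constant is
$\sum_l\lambda_lF_l$ with positive weights.

If $\bd W_\tau$ had rank greater than one, the second part of
Lemma~\ref{lem:round}, with $u_{ik}=\psi_{ik}$, would give a matrix in $\mc E$
with a smaller weighted sum. So $\bd W_\tau$ has rank one. The value of
\eqref{eq:soft} at $\bd Z=\bd W$ is $N$, and therefore
$F_l(\bd W_\tau)\le F_l(\bd W)+\tau\log N$ for every $l$. A limit point as
$\tau\to0$ has rank one and gives the required vector.
\end{IEEEproof}

The proof also recovers the voltages, to any accuracy, from one further convex
problem. It remains to establish the following claim.

\begin{claim}\label{clm:flux}
Conditions (C1) and (C2) imply the hypothesis of Lemma~\ref{lem:phase}.
\end{claim}

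\begin{IEEEproof}
The coefficient $a_e$ is a positive combination of the vectors
$e^{j\gamma}$, $\gamma\in\Gamma_e$. By (C1) these lie in a closed half-plane,
and the vector with $\gamma=0$ lies in its interior. Hence $a_e\ne0$, and it
has an argument $\psi_e$ strictly between $\min\Gamma_e$ and $\max\Gamma_e$.

It suffices to prove $\sum_{e\in C}\psi_e\le\pi$ for all positive weights. If
equality held, some $\psi_e$ would be positive. Slightly lowering the weight
of $L_e$ would then increase $\psi_e$ and leave the other arguments unchanged,
a contradiction.

The weighted constraints owned by bus $i$ add up to
$\Real(\ov{\kappa_i}(P_i+jQ_i))$ for some $\kappa_i=r_ie^{j\beta_i}$ with
$r_i\ge0$. Since $\mc A\cap\mc D=\emptyset$, we can take
$\ul\beta_i\le\beta_i\le\ov\beta_i$, where
\[
\ul\beta_i=\begin{cases}-\frac\pi2&i\in\mc D,\\0&\text{otherwise,}\end{cases}
\qquad
\ov\beta_i=\begin{cases}\pi&i\in\mc A,\\
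\frac\pi2&i\in\mc B\setminus\mc A,\\0&\text{otherwise.}\end{cases}
\]
For a line $e=(i,k)$ of $C$,
\[
\frac{a_e}{|y_e|}=r_ie^{j(\beta_i-\phi_e)}+r_ke^{j(\phi_e-\beta_k)}
+(\text{terms owned by }e).
\]
All the angles here lie between $\min\Gamma_e$ and $\max\Gamma_e$. The largest
angle of a constraint owned by the tail is $\ov\beta_i-\phi_e$, and by the
head $\phi_e-\ul\beta_k$. Let $f_e\ge0$ be the largest angle of a constraint
owned by $e$.

Say that $e$ has \emph{line type} if $\psi_e\le f_e$. Otherwise the two bus
terms have a nonzero sum whose argument is at least $\psi_e$. In that case say
that $e$ has \emph{tail type} if $\beta_i-\phi_e\ge\phi_e-\beta_k$, and
\emph{head type} if not. Then $\psi_e\le\beta_i-\phi_e$ for tail type and
$\psi_e\le\phi_e-\beta_k$ for head type. If $e$ has tail type and
$r_i\le r_k$, or head type and $r_k\le r_i$, then $\psi_e$ is at most the mean
of the two angles:
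\begin{equation}\label{eq:mean}
\psi_e\le(\beta_i-\beta_k)/2.
\end{equation}

\emph{Case 1: the lines are neither all of tail type nor all of head type.}
For each line, pick the constraint of largest angle owned by the line, its
tail or its head, according to its type. This angle is at least $\psi_e$. A
bus $i$ is used twice if its entering line $e$ has head type and its leaving
line $e'$ has tail type. Then
$\psi_e+\psi_{e'}\le\phi_e-\phi_{e'}<\phi_e$, and we replace the two picks by
$P_i$ on $e$ and $L_{e'}$ on $e'$, whose angles add up to $\phi_e$. Either
some line has line type or such a replacement occurs. We have therefore built
a selection, and its total is at least $\sum\psi_e$. Condition (C2) finishes
this case.

In the two remaining cases, let $u_e\ge\psi_e$ be the largest angle on $e$
owned by the tail (Case 2) or by the head (Case 3). Replacing any one of these
picks by the loss constraint gives a selection, so
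$\sum u_e-\min u_e\le\pi$. It is thus enough to show that
$\Delta=\sum(u_e-\psi_e)$ is at least $\min u_e$.

\emph{Case 2: all lines have tail type.} Every $\psi_e$ is positive, so every
bus of $C$ has $\ov\beta_i\in\{\pi/2,\pi\}$. Some line $e=(i,k)$ of $C$ has
$r_i\le r_k$. Using \eqref{eq:mean} on $e$ and the tail bound on the next
line,
\begin{align*}
\Delta&\ge\Big(\ov\beta_i-\phi_e-\frac{\beta_i-\beta_k}2\Big)
+(\ov\beta_k-\beta_k)\\
&\ge\frac{\ov\beta_i+\ov\beta_k}2-\phi_e .
\end{align*}
If $\ov\beta_k\ge\ov\beta_i$, this is at least $u_e$. Otherwise $i\in\mc A$
and $\Delta\ge3\pi/4-\phi_e>\pi/4$. By (C1), the line $e'$ entering $i$ then
has its tail in $\mc B\setminus\mc A$ and has $\phi_{e'}\ge\pi/4$. So
$u_{e'}\le\pi/4<\Delta$.

\emph{Case 3: all lines have head type.} Some line $e=(i,k)$ of $C$ has
$r_k\le r_i$. Using \eqref{eq:mean} on $e$ and the head bound on the previous
line,
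\begin{align*}
\Delta&\ge\Big(\phi_e-\ul\beta_k-\frac{\beta_i-\beta_k}2\Big)
+(\beta_i-\ul\beta_i)\\
&\ge\phi_e-\frac{\ul\beta_i+\ul\beta_k}2 .
\end{align*}
If $k\notin\mc D$, this is at least $\phi_e=u_e$. Otherwise $\Delta>\pi/4$.
By (C1), the line $e'$ leaving $k$ then has its head outside $\mc D$ and has
$\phi_{e'}\le\pi/4$. So $u_{e'}\le\pi/4<\Delta$.
\end{IEEEproof}

The proof in \cite{ZT} uses the fact that a positive semidefinite matrix whose
graph is a tree has nullity at most one. Here the second part of
Lemma~\ref{lem:round} takes its place. A related threshold appears in
\cite[Appendix A]{Bou}, where the relaxation of synchronization on a single,
equally weighted cycle is shown to be tight if the product of the measurements
does not have eigenvalue $-1$.

\subsection{Special Cases}
\emph{Trees.} Condition (C2) is empty, so the half-plane condition (C1), known
to be sufficient, is also necessary. The hypotheses of \cite{ZT} are that
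$\mc D=\emptyset$ and that no line has both ends in $\mc A$. They imply (C1)
exactly when $X\ge R$ on the lines joining $\mc A$ to $\mc B$. The two-bus
example shows that this proviso is needed. The computation in \cite{ZT}
includes the reactive multiplier of only one end of each line.

\emph{Flow limits on every line.} If no bus of $\mc A\cup\mc B\cup\mc D$ lies
on a cycle, then (C2) is \eqref{eq:sum}. This covers a ring feeder with trees
attached, where the trees may carry any bounds allowed by (C1). A bus of
$\mc A$ on a cycle always violates (C2). To see this, direct the cycle so that
it leaves the bus along the line with the smaller impedance angle, pick the
lower bound on that line, and pick flow limits on the others.

\emph{No flow limits.} If $\mc F,\mc A,\mc B,\mc D$ are all empty, then (C2)
becomes
\[
\sum_{e\in C}\phi_e-\min_{e\in C}\phi_e\le\pi .
\]
Now allow reactive upper bounds at every bus. A selection on a triangle has
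one angle equal to $0$ and two angles below $\pi/2$, so (C2) holds. This is
the lossy result of \cite{MSL}, since a loss limit is a limit on
$|V_i-V_k|$. Longer cycles are allowed as well. If all lines have the same
impedance angle $\phi$, the exact condition on a cycle of $m$ lines is
$(m-1)\max(\phi,\pi/2-\phi)\le\pi$.

\emph{Small angle differences.} Tight thermal limits do not improve the
threshold \eqref{eq:sum} for the relaxation. In the setting of
Theorem~\ref{thm:basic}, suppose that a cycle $C$ violates it. Choose
$\psi_e\in(0,\phi_e)$ with $\sum_{e\in C}\psi_e=\pi$. Let $\bd v'$ have unit
entries and phase difference $2\psi_e$ across each line of $C$, and put
\[
\bd W=(1-s)\bd 1\bd 1^T+s\,\bd v'\bd v'^H,\qquad 0<s<1.
\]
All losses of $\bd W$ are $O(s)$, and $P_{ki}(\bd W)<0$ for each $(i,k)$ in
$C$. Take these losses and flows as limits, and fix $|V_i|=1$. Then
$\tP\ne\emptyset$. For small $s$, a feasible voltage vector would have a small
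positive phase difference across every line of $C$, which is impossible. So
$\mc P=\emptyset$.

\section{Conclusion}\label{sec:conc}
For every graph and every pattern of the constraints \eqref{eq:opf}, we have
characterized when the injection region, its convex hull and its semidefinite
relaxation share a Pareto-front for all line lengths and limits. Cycles are
harmless exactly as long as the angles that can be collected around them add
up to at most $\pi$.

The characterization concerns guarantees that hold for all values of the
limits. A network that violates (C2), as a typical transmission network does,
may still have an exact relaxation for particular limits. Our counterexamples
for the convex hull use large phase differences, and we have not determined
what happens to the convex hull when these are required to be small. They
also use loss limits. If loss limits are excluded from the model, (C1) and
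(C2) remain sufficient, but we do not claim that they are necessary.

\appendix[Proof of Necessity]
Throughout, all voltage magnitudes are fixed, so the variables are the phases
$\theta_i$. For $e=(i,k)$ put $\theta_e=\theta_i-\theta_k$ and
$w_e=|y_e||V_i||V_k|$. The weights $w_e$ will depend on a parameter
$\epsilon\to0$. We say that a bus \emph{sees} one of its lines $e$ if
$w_{e'}/w_e\to0$ for all its other lines $e'$.

Consider a function $F_l$ owned by $e$ or by a bus that sees $e$, and let
$\gamma$ be its angle on $e$. After subtracting a constant and dividing by a
positive number, $F_l$ converges uniformly to $-\cos(\theta_e-\gamma)$. By
choosing its limit $t_l$ accordingly, we can impose any \emph{limiting
constraint} of the form $\cos(\theta_e-\gamma)\ge c$. This confines
$\theta_e$ to an arc centered at $\gamma$. All unused limits are taken large
enough to be vacuous.

\begin{lem}\label{lem:arc}
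Suppose that the normalized injections at two buses converge uniformly to
$-\cos X_1$ and $-\cos X_2$, where $X_1,X_2$ are angles depending on the
phases. Suppose that for some $K\in(\pi,2\pi)$ the limiting constraints have
these properties.
\begin{enumerate}
\item Every feasible phase vector has $X_1,X_2\in(0,\pi)$ and
$X_1+X_2\ge K$.
\item There are two phase vectors with $X_1+X_2=K$ and different $X_1$, each
a limit of strictly feasible phase vectors.
\end{enumerate}
Then, for small $\epsilon$, both $\mc O(\conv(\mc P))$ and $\mc O(\tP)$
contain points outside $\mc P$.
\end{lem}

\begin{IEEEproof}
Put $\bd z=(-\cos X_1,-\cos X_2)$. For $K-\pi<X_1<\pi$, the curve
$X_1+X_2=K$ is a graph $z_2=\chi(z_1)$. Its slope is
$-\sin(K-X_1)/\sin X_1<0$, and the derivative of this slope with respect to
$X_1$ is $\sin K/\sin^2X_1<0$. So $\chi$ is decreasing and strictly concave.

Every feasible $\bd z$ has $z_2\ge\chi(z_1)$, while the midpoint of the two
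points in property 2 lies strictly below the graph. Hence no feasible $\bd z$
is $\le$ this midpoint. By compactness of the torus of phases, this remains
true when the two phase vectors are replaced by nearby strictly feasible ones.
By compactness and uniform convergence, it then remains true for the actual
constraints and injections when $\epsilon$ is small, and the two vectors are
still feasible.

We obtain a point $\bar{\bd p}\in\conv(\mc P)$ such that no point of $\mc P$
is $\le\bar{\bd p}$. The sets $\conv(\mc P)$ and $\tP$ are compact, so each
has a Pareto-optimal point that is $\le\bar{\bd p}$. Neither of these points
lies in $\mc P$.
\end{IEEEproof}

We now prove that (b) and (c) of Theorem~\ref{thm:main} fail when (a) does.
Take all $|V_i|=1$ and no shunts.

\subsection{Failure of (C1)}
Suppose that (C1) fails on $e=(i,k)$, and write $\phi=\phi_e$. Let $|y_e|=1$
and let all other lines have magnitude $\epsilon$, so that $i$ and $k$ both
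see $e$.

A closed half-plane through the origin that contains $e^{\pm j\phi}$
corresponds to an interval of angles of length $\pi$ inside $(-\pi,\pi)$.
Hence no such half-plane contains all $e^{j\gamma}$, $\gamma\in\Gamma_e$. It
follows that the inequalities
\[
\Real\big(e^{-j\gamma}(\zeta+1)\big)\ge-\delta,\qquad\gamma\in\Gamma_e,
\]
define a polygon of diameter $O(\delta)$ with $\zeta=-1$ in its interior.
With $\zeta=e^{j\theta_e}$ they are limiting constraints. For small
$\delta>0$ they force $|\theta_e-\pi|<\phi$, and they hold strictly near
$\theta_e=\pi$. Apply Lemma~\ref{lem:arc} to the buses $i$ and $k$, with
$X_1=2\pi-\theta_e-\phi$, $X_2=\theta_e-\phi$ and $K=2\pi-2\phi$.

\subsection{Failure of (C2)}
Suppose that (C1) holds and that a selection on a cycle $C$ of $m$ lines has
angles $u_e$ with total $U>\pi$. Replacing any pick of negative angle by the
loss constraint, we may assume $0\le u_e<\pi$. Call a bus of $C$
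\emph{charged} if it owns a pick. At least one bus is uncharged.

\emph{Step 1: two buses and the admittances.} For a charged bus $b$, let
$e(b)$ be the line of its pick. For an uncharged bus, let $e(b)$ be the line
of $C$ leaving it. Let $\gamma(b)=\pm\phi_{e(b)}$ be the angle of $P_b$ on
$e(b)$, and put $s(b)=u_{e(b)}-\gamma(b)$.

By Table~\ref{tab:angles}, a charged head has $s(b)\in\{0,\pi/2\}$ and a
charged tail has $s(b)\in\{\pi/2,\pi\}$. An uncharged bus has
$s(b)\in\{\phi,2\phi,\pi/2+2\phi\}$ with $\phi=\phi_{e(b)}$. The last value
occurs only if the head of $e(b)$ is in $\mc D$, and then $\phi\le\pi/4$. So
always $0\le s(b)\le\pi$, and $s(b)>0$ if $b$ is the tail of $e(b)$.

If some charged bus is the head of its line, let $b_1$ be an uncharged bus
and $b_2$ any bus of $C$ with $e(b_2)\ne e(b_1)$. Otherwise fix an uncharged
bus and let $b_1,b_2$ be two other buses of $C$. Write $e_r,\gamma_r,s_r$ for
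$e(b_r),\gamma(b_r),s(b_r)$. In both cases $e_1\ne e_2$ and $s_1>0$.

We want $b_1$, $b_2$ and every charged bus $b$ to see $e(b)$. Each of these
buses prescribes a strict order between two consecutive lines of $C$. Such
prescriptions are inconsistent only if all $m$ buses make one and all point
the same way around $C$. In the first case above two of them point in opposite
ways, and in the second case one bus makes none. So we can satisfy them with
$|y_e|=\epsilon^{k_e}$, where $1\le k_e\le m$ on $C$ and $k_e=m+1$ elsewhere.

\emph{Step 2: a target point.} We find numbers $\theta_e^*>0$, $e\in C$, with
$\theta_e^*\ne u_e$, such that
\begin{equation}\label{eq:target1}
\sum_e\theta_e^*=2\pi,\qquad\sum_e(\theta_e^*-u_e)^+<\pi,
\end{equation}
and such that $x_r=\theta^*_{e_r}-\gamma_r$ satisfy
\begin{equation}\label{eq:target2}
0<x_1,x_2<\pi,\qquad x_1+x_2>\pi .
\end{equation}

We have $u_{e_1}+u_{e_2}<2\pi$, and also $u_{e_1}+u_{e_2}<\pi+s_1+s_2$ because
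$\gamma_1+\gamma_2<\pi$. Since $U>\pi$ and $s_1>0$, we can lower the $u_e$ on
the other lines to values $u_e'\in[0,u_e]$ so that the new total $U'$
satisfies
\[
\pi<U'<\min(2\pi,\ \pi+s_1+s_2).
\]
Put $T=2\pi-U'$. Then $0<T<\pi$ and $T+s_1+s_2>\pi$. Choose
$x_r\in[s_r,\pi]$ with $x_1+x_2=\min(2\pi,T+s_1+s_2)$, and set
\[
\theta^*_{e_r}=\gamma_r+x_r=u_{e_r}+(x_r-s_r).
\]
On the other lines set $\theta_e^*=u_e'$, and then add the nonnegative
remainder $T-(x_1-s_1)-(x_2-s_2)$ to one of them.

This gives \eqref{eq:target1} and \eqref{eq:target2}, except that possibly
$x_r=\pi$ or $\theta_e^*=0$. To remove these exceptions, move $\theta^*$
slightly toward the vector that equals $\pi/2$ on $e_1,e_2$ and $\pi/(m-2)$
on the other lines. A further small perturbation preserving the sum makes
$\theta_e^*\ne u_e$ for all $e$.

\emph{Step 3: the limits.} Let $\delta>0$ be small and put
$h_e=\theta_e^*+\delta$. Intervals below are read modulo $2\pi$.
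\begin{itemize}
\item If $\theta_e^*>u_e$, use the pick on $e$ to confine $\theta_e$ to
$[2u_e-h_e,\,h_e]$. This arc is centered at $u_e$ and has radius less than
$\pi$.
\item If $\theta_e^*<u_e$, use the pick to confine $\theta_e$ to the arc
centered at $u_e$ with lower end $\theta_e^*-m\delta$, and use the loss limit
to confine it to $[-h_e,h_e]$. Since $0<\theta_e^*<u_e<\pi$, these arcs
intersect exactly in $[\theta_e^*-m\delta,\,h_e]$.
\end{itemize}

Represent each $\theta_e$ in its interval. The upper ends add up to
$2\pi+m\delta<4\pi$. As $\delta\to0$, the sum of the lower ends tends to
$2\pi-2\sum(\theta_e^*-u_e)^+>0$. The sum of the $\theta_e$ around $C$ is a
multiple of $2\pi$, so it must equal $2\pi$. The feasible phase differences
on $C$ are therefore exactly
\[
\theta_e=h_e-\xi_e,\qquad\xi_e\ge0,\qquad\sum_e\xi_e=m\delta,
\]
and they are strictly feasible when all $\xi_e>0$.

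The normalized injection at $b_r$ converges to $-\cos X_r$ with
$X_r=\theta_{e_r}-\gamma_r$. For small $\delta$, \eqref{eq:target2} shows that
$X_r\in(0,\pi)$ on the feasible set and that $K=x_1+x_2-(m-2)\delta$ lies in
$(\pi,2\pi)$. Moreover $X_1+X_2\ge K$, with equality on the segment
$\xi_{e_1}+\xi_{e_2}=m\delta$. Lemma~\ref{lem:arc} applies, and the proof of
Theorem~\ref{thm:main} is complete.

\subsection{Necessity in Theorem~\ref{thm:basic}}
Here the admittances are given, so we vary the voltage magnitudes instead. On
a cycle with $\sum\phi_e>\pi$, pick the flow limit $P_{ki}$ on every line
$(i,k)$. No bus is charged. Let $b_1,b_2,b_3$ be consecutive buses of the
cycle, and fix $|V_{b_2}|=\epsilon^{-2}$, $|V_{b_3}|=\epsilon^{-1}$ and all
other magnitudes at $1$. Then $b_1$ sees $(b_1,b_2)$ and $b_2$ sees
$(b_2,b_3)$, as required in Step 1. Shunts contribute only constants, and
Steps 2 and 3 apply unchanged.

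\end{document}
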